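\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\B{\mathbb{B}_d}
\def\cB{\bar{\mathbb{B}}_d}
\def\X{\mathcal{X}}
\def\Q{\mathbf{Q}_\pm}
\def\F{\mathbf{F}_\pm}
\def\P{\mathrm{P}}
\def\U{\mathrm{U}}
\def\dist{\operatorname{dist}}

\title{Regularity of Center-Outward Distribution and Quantile Functions\\ for Log-Concave and Other Densities\\ Vanishing at the Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the center-outward quantile function of every log-concave density on $\R^d$ is a homeomorphism from the open unit ball onto the interior of the support. The same holds for $s$-concave densities with $s>-1/d$, for their continuous positive reweightings, and for continuous quasi-concave densities. The theorem of del Barrio, Gonz\'alez-Sanz and Hallin, and its recent correction and sharpening by Wang and Li, require a density bounded away from zero up to the boundary of the support. Here it may vanish there at any rate. Without any shape constraint, we obtain the same conclusion on convex supports when the density is $O(\dist^{d-2})$ at the boundary, and we show that this exponent cannot be lowered for any $d\ge3$.
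\end{abstract}

\noindent\textit{Keywords:} Optimal transportation; Monge-Amp\`ere equation; log-concave measures; multivariate median; quantile contours.

\section{Introduction: center-outward quantiles and the boundary of the support}

On the real line, ranks and quantiles come from the order structure. In $\R^d$, Chernozhukov et al.~\cite{CGHH} and Hallin et al.~\cite{HBCM} obtain them from monotone transport instead. Let $\U_d$ be the law of $R\Theta$, where $R$ is uniform on $(0,1)$ and $\Theta$ is independent and uniform on the unit sphere. If $\P$ has a density $p$, McCann's theorem \cite{McCann} provides a convex function $\psi$ on the open unit ball $\B$ whose gradient pushes $\U_d$ forward to $\P$. The \emph{center-outward quantile function} is $\Q:=\nabla\psi$, the \emph{center-outward distribution function} is $\F:=\nabla\psi^*$, and $\partial\psi(0)$ is the \emph{median set}.

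A priori these maps exist only almost everywhere. To obtain nested quantile contours around a single median, one wants $\Q$ to be a homeomorphism from $\B$ onto the interior $\X$ of the support. Work on this question has relied on the following hypothesis.

\medskip\noindent\textbf{Assumption A.} On every bounded subset of $\X$, the density $p$ is bounded away from zero and infinity.\medskip

For $\X=\R^d$, Figalli \cite{Fi2} showed that $\Q$ is a homeomorphism from $\B\setminus\{0\}$ onto the complement of the median set. The main theorem of del Barrio, Gonz\'alez-Sanz and Hallin \cite{BGH} asserts the same for every convex $\X$, and nonconvex supports are studied in \cite{BG}. The strongest result we know of is due to Wang and Li \cite{WL}. For convex $\X$ and under Assumption~A, they prove that the median is a single point $m$. They also show that $m$ can lie on $\partial\X$ when $d\ge4$. A whole cone of ranks is then sent to $m$, so that the statement in \cite{BGH} needs a correction. They prove that $\Q:\B\to\X$ is a homeomorphism whenever $m\in\X$, and that this is the case if, for instance, $d\le3$ or $p$ has a positive Lebesgue value at $m$.

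Assumption~A fails as soon as $p$ tends to zero at a boundary point. It thus excludes Dirichlet laws and products of Gamma laws with shape parameters larger than one, as well as most Wishart laws. The theory for doubling measures \cite{FJ} allows polynomial vanishing, but $\U_d$ is not doubling \cite{BG,WL}. Neither is a log-concave density that behaves like $e^{-1/x_1}$ near $\{x_1=0\}$.

The aim of this paper is to remove the lower bound at the boundary. Theorem~\ref{main} shows that $\Q$ is continuous, and injective apart from the cone sent to the median, whenever $p$ is locally bounded and quasi-concave up to a constant. This contains Assumption~A. Under a further one-sided condition, the median is interior and $\Q:\B\to\X$ is a homeomorphism. \emph{Every log-concave density satisfies both conditions, in every dimension.} One might hope that continuity of $p$ and convexity of $\{p>0\}$ would be enough. We prove that this is true for $d=2$ and false for every $d\ge3$.

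On the technical side, we follow Caffarelli's method of tilted sections \cite{Ca}, but center the sections near local modes of $p$ and use quasi-concavity in place of doubling. Uniqueness of the median rests on a radial integral inequality taken from \cite{WL}. The median is kept off the boundary by an Alexandrov-type reflection. Related reflections were used in \cite{AGN} for entropy points of convex bodies and in \cite[Lemma~6.1]{WL} for rescaled limits of entire solutions. We apply the reflection to $\psi$ itself, which yields an inequality between probabilities and needs no classification of limits.

Section~\ref{S2} contains the auxiliary results and the main theorem. Section~\ref{S3} treats densities with no shape constraint and gives the counterexample.

\section{Regularity of center-outward distribution and quantile functions}\label{S2}

\subsection{Potentials and assumptions}

Throughout, $d\ge2$ and $\X\subseteq\R^d$ is open and convex. The density $p$ is a fixed Borel function that vanishes outside $\X$ and is bounded away from zero and infinity on \emph{compact} subsets of $\X$. We write $|A|$ for Lebesgue measure, and $c,C$ for positive constants that may change from line to line.

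Let $\sigma$ be the uniform probability on the sphere, and let $\U$ be the measure $dr\,d\sigma(\theta)$ on $\R^d$. Its density is proportional to $|y|^{1-d}$, its restriction to $\B$ is $\U_d$, and $\U(tA)=t\,\U(A)$. For a unit vector $v$ we have $\sigma\{|\theta\cdot v|\le s\}\le Cs$, whence
\begin{equation}\label{slab}
\U\{y:\ |y|\le L,\ |y\cdot v|\le s\}\le Cs\log(e+L/s).
\end{equation}

Normalize $\psi(0)=0$, and extend $\psi$ by lower semicontinuity to $\cB$ and by $+\infty$ outside. Then $\varphi:=\psi^*$ is nonnegative and $1$-Lipschitz on $\R^d$. The function
$$D(x,y):=\varphi(x)+\psi(y)-x\cdot y$$
is nonnegative, lower semicontinuous and convex in each variable. It vanishes exactly when $x\in\partial\psi(y)$ or, equivalently, $y\in\partial\varphi(x)$. For $y\in\B$, the sets $\{D(\cdot,y)\le h\}$ are compact and decrease to $\partial\psi(y)$ as $h\downarrow0$. Since $\nabla\psi\sharp\U_d=\P$ and $\nabla\varphi\sharp\P=\U_d$,
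\begin{equation}\label{mass}
\partial\psi(A)\subseteq E\ \Rightarrow\ \U_d(A)\le\P(E),\qquad
\partial\varphi(E)\subseteq A\ \Rightarrow\ \P(E)\le\U_d(A).
\end{equation}
The subgradient inequality also gives
\begin{equation}\label{height}
\varphi(x)\le\psi(2y)-2\psi(y)\qquad\text{for }x\in\partial\psi(y).
\end{equation}

Convexity of $\X$ implies $\partial\psi(\B)\subseteq\bar\X$ (see \cite[Section 2.2]{BGH}). For $x\in\bar\X$, let $\Gamma(x):=\{e:\ x+se\in\X\text{ for some }s>0\}$ be the open cone of inner directions. Its polar $N(x)$ is the outer normal cone, which is $\{0\}$ when $x\in\X$. On $\B$, the function $D(x,\cdot)$ is nonincreasing in every direction $n\in N(x)$. Hence
\begin{equation}\label{ray}
y\in\B\cap\partial\varphi(x),\quad n\in N(x),\quad y+n\in\B\quad\Longrightarrow\quad y+n\in\partial\varphi(x).
\end{equation}

Call a bounded open convex set $V$ \emph{admissible} if $p$ is bounded on $V$ and, for some $c_0\in(0,1]$,
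\begin{equation}\label{qc}
p(z)\ge c_0\min\{p(x),p(x')\}\qquad\text{for all }x,x'\in\X\cap V,\ z\in[x,x'].
\end{equation}

\noindent\textbf{Assumption B.} Every open ball is admissible.

\medskip\noindent\textbf{Assumption C.} At each $x_0\in\partial\X$, one of the following holds.
\begin{itemize}
\item[(C1)] For each $e\in\Gamma(x_0)$ there is $\rho>0$ such that $p(x+se)\ge p(x)$ whenever $x\in\X$, $|x-x_0|<\rho$ and $0<s<\rho$.
\item[(C2)] In the intersection of $\X$ with a ball about $x_0$, we have $p=fW^{-\beta}$, where $W$ is positive and convex, $\beta>d$, and $f$ has a finite positive limit at $x_0$.
\end{itemize}

Assumption~A implies Assumption~B. The next lemma collects everything we need from \eqref{qc}.

\begin{Lemma}\label{shape}
Let $V$ be admissible.
\begin{itemize}
\item[(a)] If $A\subseteq\X\cap V$, $z\in\X\cap V$ and $p(z)\ge\theta\sup_Ap$ with $\theta\in(0,1]$, then $\P(z+t(A-z))\ge c_0\theta t^d\,\P(A)$ for $0<t\le1$.
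\item[(b)] If $E_+,E_-\subseteq\X\cap V$ are nonempty and convex, there are $z_\pm\in E_\pm$ such that
$$\P\big(\tfrac14(z_++z_-+E_++E_-)\big)\ge c(c_0,d)\min\{\P(E_+),\P(E_-)\}.$$
\item[(c)] If $x_0\in\bar\X\cap V$ and $e\in\Gamma(x_0)$, there are $c,\rho>0$ such that $p(x+se)\ge c\,p(x)$ whenever $x\in\X$, $|x-x_0|<\rho$ and $0<s<\rho$.
\end{itemize}
\end{Lemma}

\begin{proof}
Part (a) follows from \eqref{qc} by a change of variables. For (b), choose $z_\pm\in E_\pm$ with $p(z_\pm)\ge\frac12\sup_{E_\pm}p$. By (a), the sets $A_\pm:=\frac12(z_\pm+E_\pm)$ satisfy $\P(A_\pm)\ge c\,\P(E_\pm)$. Choose $z\in A_+\cup A_-$ with $p(z)\ge\frac12\sup_{A_+\cup A_-}p$, say $z\in A_+$, and apply (a) to $\frac12(z+A_-)\subseteq\frac12(A_++A_-)$. For (c), fix $s_0>0$ with $x_0+s_0e\in\X\cap V$. For $x$ near $x_0$, the value $p(x+s_0e)$ is bounded below and $p(x)$ is bounded above, so \eqref{qc} on $[x,x+s_0e]$ gives the claim.
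\end{proof}

\subsection{Some results on contact sets}\label{S22}

In this subsection we assume only that
\begin{equation}\label{tame}
\text{for every $y\in\B$, the set $\partial\psi(y)$ is contained in an admissible set.}
\end{equation}
This holds under Assumption~B. It also holds whenever $\partial\psi(\B)\subseteq\X$, because $\partial\psi(y)$ is then a compact convex subset of $\X$.

\begin{Lemma}\label{median}
The median set $K:=\partial\psi(0)=\{\varphi=0\}$ is a single point.
\end{Lemma}

\begin{proof}
Otherwise the support function $k$ of $K$ satisfies $w:=k(v)+k(-v)>0$ for some unit vector $v$. For small $h$, the convex sets
$$E_\pm(h):=\{x\in\X:\ \varphi(x)\le h,\ \pm x\cdot v\ge k(\pm v)-w/3\}$$
lie in a fixed admissible set.

We first bound their probabilities below, using the inequality of \cite[Section 2]{WL} on two sectors. Let $\ell$ be the Lipschitz constant of $\psi$ on $\frac12\B$. If $x\in\partial\psi(r\theta)$ with $0<r<\frac12$, then $|x|\le\ell$ and $x\cdot\theta\ge k(\theta)$. So $\pm x\cdot v\ge k(\pm v)-w/3$ when $\theta$ belongs to a small spherical cap $\Theta_\pm$ about $\pm v$. The function $H(r,\theta):=r\partial_r\psi(r\theta)-\psi(r\theta)$ is nondecreasing in $r$, and it equals $\varphi(\nabla\psi(r\theta))$ almost everywhere. Put $\rho_h(\theta):=\sup\{r\le\frac12:H(r,\theta)\le h\}$. Then $\P(E_\pm(h))\ge\int_{\Theta_\pm}\rho_h\,d\sigma$, and Fubini's theorem gives
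$$\int_0^\infty\Big(\frac1{\rho_h(\theta)}-2\Big)dh=\int_0^{1/2}\frac{H(r,\theta)}{r^2}\,dr=\int_0^{1/2}\partial_r\Big(\frac{\psi(r\theta)}r\Big)dr\le2\ell .$$
By the Cauchy--Schwarz inequality, both functions $h\mapsto1/\P(E_\pm(h))$ are integrable at $0$.

Now take $z_\pm\in E_\pm(h)$ from Lemma~\ref{shape}(b), and let $A:=\frac14(z_++z_-+E_+(h)+E_-(h))$. If $x\in A$, both points $x\pm\frac14(z_+-z_-)$ lie in $\{\varphi\le h\}$. Hence $|y\cdot(z_+-z_-)|\le4h$ for $y\in\partial\varphi(x)$. As $|z_+-z_-|\ge w/3$, \eqref{mass} and \eqref{slab} give
$$\min\{\P(E_+(h)),\P(E_-(h))\}\le C\,\P(A)\le Ch\log(1/h).$$
This contradicts the integrability just proved.
\end{proof}

For the proofs in the rest of this section we translate $\P$ so that the median $m$ is $0$, and write $N:=N(0)$. Then $\psi\ge0$, and \eqref{ray} gives $N\cap\cB\subseteq\partial\varphi(0)$.

\begin{Lemma}\label{contact}
We have $\partial\varphi(0)=N\cap\cB$. If $x\in\bar\X\setminus\{0\}$ and $\partial\varphi(x)$ meets $\B$, then $\partial\varphi(x)$ is a single point.
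\end{Lemma}

\begin{proof}
Call $x\in\bar\X$ \emph{singular} if $\partial\varphi(x)$ meets $\B$ and has more than one point, except when $x=0$ and $\partial\varphi(0)=N\cap\cB$. We must show that there is no singular point. Suppose there is one, and choose a singular $x_*$ for which $\Sigma:=\partial\varphi(x_*)$ has maximal dimension.

\emph{Step 1: the contact set.} For every $x$, the function $D(x,\cdot)$ is nonnegative and affine on $\Sigma$. So for each $y_1$ in the relative interior of $\Sigma$ there is a constant $C(y_1)$ such that
\begin{equation}\label{comp}
\max_\Sigma D(x,\cdot)\le C(y_1)\,D(x,y_1)\qquad\text{for all }x\in\R^d .
\end{equation}
Fix $y_*\in\B$ in that relative interior, and let $Z:=\partial\psi(y_*)$.

We claim that every $x\in Z$ is singular and has $\partial\varphi(x)=\Sigma$. By \eqref{comp}, $\Sigma\subseteq\partial\varphi(x)$. Moreover $\Sigma$ is a face of $\partial\varphi(x)$, since it is the zero set there of the nonnegative affine function $D(x_*,\cdot)$. If $x$ were not singular, then $x=0$ and $\Sigma$ would be a face of $N\cap\cB$ meeting $\B$. Such a face contains $0$, which forces $x_*=0=x$, a contradiction. So $x$ is singular, and maximality of the dimension proves the claim.

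\emph{Step 2: the scales.} For $h\le h_0$, the sets $S_h:=\{x\in\X:D(x,y_*)\le h\}$ lie in an admissible $V\supseteq Z$. Put $M(h):=\sup_{S_h}p$. A ball of radius $ch$ about $y_*$ is mapped by $\partial\psi$ into $\{D(\cdot,y_*)\le h\}$. Therefore $\P(S_h)\ge ch^d$, and so $M(h)\ge ch^d$. Let $h_n$ maximize $M(h)/h^{d+1}$ over $[1/n,h_0]$ up to a factor $2$, and choose $x_n\in S_{h_n}$ with $p(x_n)\ge M(h_n)/2$. Then $h_n\to0$ and
\begin{equation}\label{pick}
M(\Lambda h_n)\le4\Lambda^{d+1}p(x_n)\qquad\text{for }1\le\Lambda\le h_0/h_n .
\end{equation}
Along a subsequence, $x_n\to x_0\in Z$.

Almost every direction exposes a single point of $\Sigma$. If that point were $0$ for almost every direction in $\Gamma(x_0)$, we would have $x_0=0$ and $\Sigma\subseteq N$, and $x_0$ would not be singular. So there are a unit vector $e\in\Gamma(x_0)$ and a point $y_0\ne0$ which is the only maximizer of $e\cdot y$ on $\Sigma$.

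Choose $b>0$ so that $\Sigma_b:=\{y\in\Sigma:e\cdot y\ge e\cdot y_0-b\}$ lies within distance $|y_0|/4$ of $y_0$. Choose $y_1$ in the open segment $(y_0,y_*)$ with $\kappa:=e\cdot(y_0-y_1)\in(0,b)$. Then $y_1\in\B$ is relatively interior to $\Sigma$, and $y_1-\lambda(y_0-y_1)\in\Sigma_b$ for some $\lambda\in(0,1]$. From now on $n$ is large, $h:=h_n$, and all constants are independent of $n$.

\emph{Step 3: a section and its image.} By \eqref{comp}, the function $g:=D(x_n,\cdot)$ satisfies $g\le K_0h$ on $\Sigma$ for a constant $K_0$. Put $\Lambda:=K_0+4$ and
$$T:=\{y\in\cB:\ g(y)\le\Lambda h,\ e\cdot y\ge e\cdot y_0-b\}.$$
This is a compact convex set with nonempty interior that contains $\Sigma_b$. By lower semicontinuity of $D$, all limit points of these sets lie in $\Sigma_b$. Hence $\U_d(T)\le C|T|$ and $\eta_n:=\max_{y\in T}e\cdot(y-y_0)\to0$.

Fix $t\in(0,\frac12]$ with $|y_1|+2t<1$, and let $A:=\X\cap\partial\psi(y_1+t(T-y_1))$. Then $\P(A)\ge c|T|$. Let $a\in A$, say $a\in\partial\psi(y)$ with $y\in y_1+t(T-y_1)$. For $y'\in T$ we have $y+\frac12(y'-y_1)\in T$. Since $a-x_n\in\partial g(y)$, it follows that
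\begin{equation}\label{polar}
(a-x_n)\cdot(y'-y_1)\le2\Lambda h\qquad\text{for all }y'\in T .
\end{equation}
In particular $|(a-x_n)\cdot(y_0-y_1)|\le2\Lambda h/\lambda$, and
$$D(a,y_1)=g(y_1)-g(y)+(a-x_n)\cdot(y-y_1)\le3\Lambda h .$$
By \eqref{comp}, $A\subseteq S_{Ch}$, and so $\sup_Ap\le Cp(x_n)$ by \eqref{pick}.

Let $\rho$ be given by Lemma~\ref{shape}(c) for $x_0$ and $e$. For a small fixed $\tau>0$, the set $A':=x_n+\tau(A-x_n)$ lies within distance $\rho$ of $x_0$, and each $a\in A'$ satisfies
\begin{equation}\label{polar2}
\max_{y\in T}\,(a-x_n)\cdot(y-y_1)\le h,\qquad|(a-x_n)\cdot(y_0-y_1)|\le h .
\end{equation}
By Lemma~\ref{shape}(a), $\P(A')\ge c|T|$.

\emph{Step 4: translations.} Let $a\in A'$, $s\ge s_0:=(K_0+3)/b$ and $s\eta_n\le1$. The set $\partial\varphi(a+she)$ consists of the minimizers of
$$G(y):=g(y)-(a-x_n)\cdot(y-y_1)-sh\,e\cdot(y-y_0).$$
By \eqref{polar2}, $G(y_0)\le(K_0+1)h$. On the other hand, $G\ge(K_0+2)h$ at every point of $T$ where $g=\Lambda h$ or $e\cdot y=e\cdot y_0-b$. A segment from $y_0$ to a minimizer outside $T$ would pass through such a point, which contradicts the convexity of $G$. Thus $\partial\varphi(A'+she)\subseteq T$.

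Fix an integer $J$ and take $s=s_0+3j/\kappa$ for $0\le j<J$. For large $n$, all these values satisfy $s\eta_n\le1$ and $sh<\rho$. The $J$ sets $A'+she$ are disjoint by the second bound in \eqref{polar2}. Each has probability at least $c|T|$ by Lemma~\ref{shape}(c). Hence $Jc|T|\le\U_d(T)\le C|T|$, where $c$ and $C$ do not depend on $J$. This is impossible for large $J$.
\end{proof}

\begin{Proposition}\label{structure}
Assume \eqref{tame}. Then $\Q$ is continuous on $\B$ and $\F$ is continuous on $\X$. With $m:=\Q(0)$, we have $\Q^{-1}(m)=N(m)\cap\B$, and $\Q,\F$ are inverse homeomorphisms between $\B\setminus N(m)$ and $\X\setminus\{m\}$. If $m\in\X$, they are inverse homeomorphisms between $\B$ and $\X$.
\end{Proposition}

\begin{proof}
Take $m=0$. We first check that $\partial\varphi(\X)\subseteq\B$, as in \cite{Fi2} and \cite[Lemma 2.2]{BGH}. Suppose $x\in\X$, $y\in\partial\varphi(x)$ and $|y|=1$. Consider the cone of points $x+s(y+\xi)$ with $\xi\perp y$, $|\xi|\le\vartheta$ and $0<s<s_0$, for a small fixed $s_0$. It has probability at least $c\vartheta^{d-1}$. Let $y'$ be a subgradient of $\varphi$ at one of its points, with component $y'_\perp$ orthogonal to $y$. Monotonicity and $|y'|\le1$ give $\frac12|y'_\perp|^2\le1-y\cdot y'\le\vartheta|y'_\perp|$. For small $\vartheta$, these $y'$ lie in a set of $\U_d$-measure $O(\vartheta^{d+1})$, contradicting \eqref{mass}.

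By Lemma~\ref{contact}, $\varphi$ is therefore differentiable on $\X$, so $\F$ is continuous there. By the same lemma and \eqref{ray}, no point of $\partial\X\setminus\{0\}$ belongs to $\partial\psi(\B)$.

Next we show that $Z:=\partial\psi(y)$ is a single point for each $y\in\B$. If $y\in N$, then $\psi$ vanishes on $[0,(1+\varepsilon)y]$ for small $\varepsilon>0$. So every $x\in Z$ has $\varphi(x)=x\cdot y=0$, that is, $x=0$. If $y\notin N$, then $Z$ is a compact convex subset of $\X\setminus\{0\}$ on which $\F=y\ne0$. The Monge-Amp\`ere measure of $\varphi$ has density proportional to $p\,|\F|^{d-1}$ \cite[Proposition 2.1(i)]{BGH}. This density lies between two positive constants on a convex neighborhood of $Z$. Under such bounds, Caffarelli's localization theorem (\cite{Ca}, \cite[Theorem 4.10]{Fi}) says that the contact set with a supporting plane is either a point or has no extreme point in that neighborhood. Being compact, $Z$ is a point.

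Thus $\psi$ is differentiable on $\B$ and $\Q$ is continuous. The remaining assertions follow because $\partial\psi$ and $\partial\varphi$ are inverse to each other.
\end{proof}

\subsection{The position of the median}

We now exclude $m\in\partial\X$. Under (C2), this requires a H\"older estimate at the median that does not depend on a lower bound for $p$.

\begin{Lemma}\label{holder}
Let Assumption~B hold, and suppose that $m\in\partial\X$ and (C2) holds at $m$. Then $|\Q(y)-m|\le C|y|^\alpha$ near $0$, for some $\alpha>0$.
\end{Lemma}

\begin{proof}
Take $m=0$. The function $a(r):=r^{-1}\int\psi(r\theta)\,d\sigma(\theta)$ is positive and nondecreasing. Since $\psi$ is nonnegative and convex, $\sup_{r\B}\psi\le Cr\,a(2r)$ and $\sup_{r\B}|\Q|\le Ca(4r)$. It is thus enough to find $\eta>0$ and $\Lambda>1$ such that $a(r/\Lambda)\le(1-\eta)a(r)$ for all small $r$. If there are none, we can find $r_n<n^{-2}$ with $a(r_n/n)/a(nr_n)\to1$.

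\emph{Step 1: rescaling.} Put $a_n:=a(r_n)$ and
$$\psi_n(y):=\frac{\psi(r_ny)}{r_na_n},\qquad\varphi_n(x):=\frac{\varphi(a_nx)}{r_na_n},\qquad\P_n(A):=\frac{\P(a_nA)}{r_n}.$$
The functions $\psi_n$ and $\varphi_n$ are conjugate, and their gradients transport $\U|_{r_n^{-1}\B}$ and $\P_n$ to each other. Along a subsequence, $\psi_n$ converges locally uniformly to a convex function $\psi_\infty\ge0$. The ratio $\psi_\infty(r\theta)/r$ is nondecreasing in $r$ and has spherical mean $1$ for every $r$. So $\psi_\infty$ is positively homogeneous and nonzero. After multiplying $a_n$ by a constant, there is a unit vector $v$ for which $b_\pm:=\psi_\infty(\pm v)$ satisfy $b_++b_-=1$.

By Borell's theorem \cite{Bo}, the measure $\mu=W^{-\beta}dx$ satisfies
$$\mu((1-t)A'+tA)^{-1/\gamma}\le(1-t)\mu(A')^{-1/\gamma}+t\mu(A)^{-1/\gamma},\qquad\gamma:=\beta-d .$$
The sets $a_n\{\varphi_n\le11\}$ shrink to $\{0\}$. Hence, for large $n$ and convex $A,A'\subseteq a_n^{-1}\X\cap\{\varphi_n\le11\}$ of positive mass,
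\begin{equation}\label{borell}
\P_n((1-t)A'+tA)\ge c\min\{\P_n(A'),\,t^{-\gamma}\P_n(A)\},\qquad0<t<1.
\end{equation}
Lemma~\ref{shape}(b) also applies to $\P_n$ on this set, with a constant independent of $n$.

Let $L\ge24$ be a constant to be chosen later, and define
\begin{align*}
E_\pm&:=\{x\in a_n^{-1}\X:\ \varphi_n(x)\le1,\ \pm x\cdot v\ge b_\pm-1/L\},\\
E'_\pm&:=\{x\in a_n^{-1}\X:\ \varphi_n(x)\le11,\ \pm x\cdot v\ge b_\pm-6/L\}.
\end{align*}
Let $y=r\theta$, where $1\le r\le r_*$ and $\theta$ lies in a cap about $\pm v$, and let $x=\nabla\psi_n(y)$. Uniformly in such $y$, we have $\varphi_n(x)\to0$ by \eqref{height}, $x\cdot\theta\ge\psi_\infty(\theta)-o(1)$, and $|x|\le\operatorname{Lip}(\psi_\infty)+o(1)$. So, for a small cap that does not depend on $r_*$, almost all these $y$ are mapped into $E_\pm$ when $n$ is large. As $r_*$ is arbitrary, $\P_n(E_\pm)\to\infty$. In particular,
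$$M_n:=\min\{\P_n(E'_+),\P_n(E'_-)\}\to\infty .$$
Below, $n$ is large, and $c,C$ depend on neither $n$ nor $L$.

\emph{Step 2: a thin set of ranks.} Apply Lemma~\ref{shape}(b) to $E_\pm$ and to $E'_\pm$. We obtain points $z_\pm$ and $z'_\pm$, with midpoints $z$ and $z'$, and convex sets
$$A\subseteq\tfrac12\big(z+\{\varphi_n\le11\}\big),\qquad A'\subseteq\tfrac12\big(z'+\{\varphi_n\le11\}\big),$$
with $\P_n(A)\ge1$ and $\P_n(A')\ge cM_n$. Let $t:=M_n^{-1/\gamma}\le\frac12$ and $A_t:=(1-t)A'+tA$. By \eqref{borell}, $\P_n(A_t)\ge cM_n$.

Let $x\in A_t$ and $\varphi_n(\xi)\le11$. Both $x+\frac t2(\xi-z)$ and $x+\frac{1-t}2(\xi-z')$ belong to $\{\varphi_n\le11\}$, so that
$$\nabla\varphi_n(x)\cdot(\xi-z)\le22/t,\qquad\nabla\varphi_n(x)\cdot(\xi-z')\le44 .$$
Put $G:=\frac t{88}\nabla\varphi_n(A_t)$ and $v':=z'_+-z'_-$. Taking $\xi=z'_\pm$ in the second inequality, we get
\begin{equation}\label{G}
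\U(G)\ge ctM_n,\qquad G\subseteq\{|y\cdot v'|\le t\},\qquad v\cdot v'\ge1-12/L\ge\tfrac12 .
\end{equation}
The first inequality implies
\begin{equation}\label{Gpsi}
\psi_n(ky)\le k\,z\cdot y+1\qquad\text{for }y\in G,\ 0\le k\le4 .
\end{equation}
Indeed, $ky\cdot(x-z)\le1$ if $\varphi_n(x)\le11$. If $\varphi_n(x)>11$, the choice $\xi=z+10(x-z)/\varphi_n(x)$ gives $ky\cdot(x-z)\le\varphi_n(x)/10$. In both cases $ky\cdot(x-z)-\varphi_n(x)\le1$, and \eqref{Gpsi} follows on taking the supremum over $x$.

\emph{Step 3: translates of $G$ are mapped into $E'_\pm$.} Let $y\in G$, $L\le s\le2L$ and $\tilde y:=y+sv$. Then $\tilde y\in r_n^{-1}\B$. By \eqref{Gpsi} and the convergence of $\psi_n$,
$$\psi_n(2\tilde y)\le\tfrac12\psi_n(4y)+\tfrac12\psi_n(4sv)\le2(z\cdot y+sb_+)+1 .$$
From $z_-\cdot y-1\le\psi_n(y)\le z\cdot y+1$ we obtain $z_+\cdot y\ge z\cdot y-2$. Therefore
$$\psi_n(\tilde y)\ge z_+\cdot\tilde y-1\ge z\cdot y+sb_+-5 .$$
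Let $x=\nabla\psi_n(\tilde y)$. Then $\varphi_n(x)\le11$ by \eqref{height}, and $s\,x\cdot v\ge\psi_n(\tilde y)-\psi_n(y)\ge sb_+-6$. So almost every point of $G+sv$ is mapped into $E'_+$. In the same way, almost every point of $G-sv$ is mapped into $E'_-$.

\emph{Step 4: counting.} Take $s=L+5jt$ for $0\le j\le L/(5t)$. By \eqref{G}, the sets $G+sv$ are disjoint, and so are the sets $G-sv$. If $|y|\ge2L$, then $|y\pm sv|\le2|y|$. Hence \eqref{G} and \eqref{slab} give
$$\U(G\pm sv)\ge2^{1-d}\,\U(G\setminus2L\B)\ge ct\big(M_n-C\log(e+L/t)\big).$$
Summing over $j$, we arrive at
$$M_n\ge cL\big(M_n-C\log(e+LM_n^{1/\gamma})\big).$$
If $L$ is chosen with $cL\ge2$, this forces $M_n$ to stay bounded, a contradiction.
\end{proof}

\begin{Lemma}\label{reflection}
Under Assumptions~B and~C, the median belongs to $\X$.
\end{Lemma}

\begin{proof}
Suppose that $m=0\in\partial\X$. The cones $\Gamma(0)$ and $-N$ intersect. Otherwise some $w\ne0$ would be nonnegative on the first and nonpositive on the second; but then $w\in-N$, and so $|w|^2\le0$. After a rotation we may thus assume that $e_d\in\Gamma(0)$ and $-e_d\in N$. Then $\X\subseteq\{x_d>0\}$, and $y_d<0$ for every $y\in N\setminus\{0\}$.

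Write $y=(y',y_d)$ and $\mathcal Ry:=(y',-y_d)$. On the closed half-ball $\{|y|\le\frac12,\ y_d\ge0\}$, consider the continuous function
$$g(y):=\frac12\int_{-1}^1\partial_d\psi(y',sy_d)\,ds .$$
It satisfies $\psi(y)-\psi(\mathcal Ry)=2y_d\,g(y)$ and $0\le\partial_d\psi(\mathcal Ry)\le g(y)\le\partial_d\psi(y)$. If $g(y)=0$, then $\partial_d\psi(y)=0$, so $\Q(y)\in\partial\X$. By Proposition~\ref{structure} this means $y\in N$, and hence $y=0$. Consequently the open sets
$$\Omega_t:=\{|y|<\tfrac12,\ y_d>0,\ g(y)<t\}\ \supseteq\ \Omega'_t:=\{|y|<\tfrac12,\ y_d>0,\ \partial_d\psi(y)<t\}$$
shrink to $\{0\}$ as $t\downarrow0$. Since $\Q(0)=0$, each $\Omega'_t$ contains a half-ball.

Let $t$ be small and $\psi_t(y):=\psi(\mathcal Ry)+2ty_d$. Then $\psi<\psi_t$ in $\Omega_t$, with equality on $\partial\Omega_t$. If $x\in\nabla\psi_t(\Omega_t)$, it follows that $\psi(y)-x\cdot y$ attains its minimum over $\bar\Omega_t$ inside $\Omega_t$. So $\nabla\psi_t(\Omega_t)\subseteq\Q(\Omega_t)$.

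Put $A:=\Q(\mathcal R\Omega_t)$, which lies in $\{0\le x_d<t\}$, and $\mathcal R_tx:=(x',2t-x_d)$. The inclusion just proved gives
$$\mathcal R_tA\subseteq\Q(\Omega_t)\cap\{x_d>t\}.$$
The set $\Omega_t$ is disjoint from $N$, so Proposition~\ref{structure} yields $\P(\mathcal R_tA)\le\U(\Omega_t)-\U(\Omega'_t)$. By the symmetry of $\U$, we also have $\P(A)\ge\U(\Omega_t)$.

Let $\omega(t)$ be the least number in $[0,1]$ such that $p(x+se_d)\ge(1-\omega(t))p(x)$ for all $x\in A\cap\X$ and $0<s\le2t$. Then $\P(\mathcal R_tA)\ge(1-\omega(t))\P(A)$. Combining the three inequalities, we obtain
\begin{equation}\label{key}
\U(\Omega'_t)\le\omega(t)\,\U(\Omega_t).
\end{equation}
The set $A$ shrinks to $\{0\}$ as $t\downarrow0$. Under (C1), therefore, $\omega(t)=0$ for small $t$, and \eqref{key} contradicts $\U(\Omega'_t)>0$.

Under (C2), $W$ is bounded away from zero near $0$, because $p$ is bounded there. Fix a small $s_0>0$. For $x\in\X$ near $0$ and $0<s<s_0$, convexity gives
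$$W(x+se_d)\le W(x)+\frac s{s_0}W(x+s_0e_d)\le(1+Cs)W(x).$$
Hence $\omega(t)\to0$. Moreover $g(y)\ge\frac14\partial_d\psi(y',y_d/2)$, so the map $y\mapsto(y',y_d/2)$ sends $\Omega_t$ into $\Omega'_{4t}$. This map halves volumes and does not decrease the density of $\U$. Thus \eqref{key} implies
$$\U(\Omega'_t)\le2\omega(t)\,\U(\Omega'_{4t}).$$
By iteration, $\U(\Omega'_t)=O(t^k)$ for every $k$. But Lemma~\ref{holder} shows that $\Omega'_t$ contains a half-ball of radius $ct^{1/\alpha}$ centered at $0$, so $\U(\Omega'_t)\ge ct^{1/\alpha}$. This is a contradiction.
\end{proof}

\subsection{Main result}

\begin{Theorem}\label{main}
Let $\P$ have a density $p$ that is positive on the open convex set $\X\subseteq\R^d$ and zero outside it.
\begin{itemize}
\item[(i)] Under Assumption~B, the median is a single point $m\in\bar\X$, and $\Q$ is continuous on $\B$. It sends $N(m)\cap\B$ to $m$, and is a homeomorphism from $\B\setminus N(m)$ onto $\X\setminus\{m\}$ with inverse $\F$.
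\item[(ii)] Under Assumptions~B and~C, $m\in\X$, and $\Q$ and $\F$ are inverse homeomorphisms between $\B$ and $\X$. Both assumptions hold in each of the following cases:
\begin{itemize}
\item[(a)] $p$ is log-concave;
\item[(b)] more generally, $p=fW^{-\beta}$ on $\X$, with $f$ continuous and positive on $\bar\X$, $W$ positive and convex, and $\beta>d$;
\item[(c)] $p$ is quasi-concave on $\X$ and extends continuously to $\bar\X$.
\end{itemize}
\item[(iii)] If Assumption~B holds and $p\in\mathcal C^{k,\alpha}_{\rm loc}(\X)$ for some $k\ge0$ and $\alpha\in(0,1)$, the homeomorphism in (i) is a diffeomorphism of class $\mathcal C^{k+1,\alpha}_{\rm loc}$.
\end{itemize}
\end{Theorem}

\begin{proof}
A compact subset of $\X$ is covered by finitely many simplices contained in $\X$. By \eqref{qc}, $p$ is bounded away from zero on each of them, so our standing assumption holds. Part (i) is then Proposition~\ref{structure}, and Lemma~\ref{reflection} gives the first assertion of (ii).

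Case (a) is case (b) with $f=1$ and $W=p^{-1/\beta}$. In case (b), conditions \eqref{qc} and (C2) are clear, and it remains to check that $p$ is bounded on bounded sets. If not, $W(x_j)\to0$ along a sequence $x_j\to x_0\in\bar\X$. Convexity then gives $W\le Ct$ on $(1-t)x_0+tB$ for $0<t<1$, where $B$ is a fixed closed ball in $\X$. This set would have probability at least $ct^{d-\beta}$, which is absurd for small $t$.

In case (c), Assumption~B is clear. At a boundary point $x_0$ where the extension of $p$ is positive, (C2) holds with $W=1$. If the extension vanishes at $x_0$, let $e\in\Gamma(x_0)$ and $x_0+s_0e\in\X$. For $x$ near $x_0$ we have $p(x)\le p(x+s_0e)$, and quasi-concavity gives (C1).

For (iii), near each point of $\X\setminus\{m\}$ the function $\varphi$ is a strictly convex Alexandrov solution of $\det D^2\varphi=c\,p\,|\nabla\varphi|^{d-1}$ with $\nabla\varphi\ne0$. The conclusion follows from the interior regularity theory, exactly as in \cite[proof of Theorem 1.1(a)]{Fi2}.
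\end{proof}

Assumption~C cannot be dropped from (ii) when $d\ge4$, since the examples of \cite{WL} satisfy Assumption~A.

\section{Some further results on densities vanishing at the boundary}\label{S3}

We begin with the consequences of Theorem~\ref{main} for quantile regions.

\begin{Corollary}
Under Assumptions~B and~C, and in particular for every log-concave density, $\F$ is continuous on all of $\R^d$, and $|\F|=1$ outside $\X$. The regions $\Q(r\cB)$, $0<r<1$, are nested topological balls contained in $\X$, with probability $r$ and pairwise disjoint boundaries. Their diameter is of order $r^{1/d}$ as $r\to0$.
\end{Corollary}

\begin{proof}
If $x\notin\X$, the convex set $\partial\varphi(x)$ does not meet $\B$, so it is a single point of the sphere. Thus $\varphi$ is differentiable on $\R^d$. The properties of the regions follow from Theorem~\ref{main}(ii). The rate follows from \cite[Theorem 1.3]{WL}, which gives it whenever $p$ is bounded away from zero and infinity on a neighborhood of the median set. This is the case here because $m\in\X$.
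\end{proof}

The shape constraint can be dropped altogether when there is little mass near the boundary.

\begin{Proposition}\label{thin}
Let $\X$ be open and convex, and let $p$ vanish outside $\X$ and be bounded away from zero and infinity on compact subsets of $\X$. Suppose that, for all $x_0\in\partial\X$, all unit vectors $n\in N(x_0)$ and all $R>0$,
\begin{equation}\label{cap}
\liminf_{h\downarrow0}\,h^{1-d}\,\P\{x:\ |x|\le R,\ n\cdot(x_0-x)\le h\}<\infty .
\end{equation}
Then $\Q$ and $\F$ are inverse homeomorphisms between $\B$ and $\X$. Condition \eqref{cap} holds if $p\le C_R\dist(\cdot,\partial\X)^{d-2}$ on $\X\cap R\B$ for every $R$. For $d=2$ it therefore holds whenever $p$ is bounded on bounded sets.
\end{Proposition}

\begin{proof}
By Proposition~\ref{structure} and the remark after \eqref{tame}, it suffices to show that $\partial\psi(\B)\subseteq\X$. Suppose that $x_0\in\partial\X\cap\partial\psi(y_0)$ with $y_0\in\B$. After a translation and a rotation, $x_0=0$ and $-e_d\in N(x_0)$. By \eqref{ray}, $\psi$ is constant on a segment $y_0-[0,3\ell]e_d\subset\B$ with $\ell>0$. Hence $Z:=\partial\psi(y_0-te_d)$ does not depend on $t\in(0,3\ell)$. For these $t$ and for $\xi\perp e_d$,
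$$\psi(y_0+\xi-te_d)\ge\psi(y_0)+\max_{x\in Z}x\cdot\xi ,$$
and at $t=\ell/2$ equality holds up to $o(|\xi|)$. By convexity in $t$, it follows that $0\le\partial_d\psi\le o(\rho)$ almost everywhere on the tube $\{y_0+\xi-te_d:|\xi|\le\rho,\ \ell\le t\le2\ell\}$.

This tube has $\U_d$-measure at least $c\rho^{d-1}$, and $|\nabla\psi|\le R$ on it for a fixed $R$. Given $\eta>0$, take $\rho=h/\eta$. For all small $h$, the probability in \eqref{cap} is then at least $c(h/\eta)^{d-1}$. As $\eta$ is arbitrary, this contradicts \eqref{cap}.

Finally, the portion of $\X$ appearing in \eqref{cap} has volume $O(h)$ and lies within distance $h$ of $\partial\X$. This proves the last assertions.
\end{proof}

Our last result shows that the exponent $d-2$ is optimal. It also shows that in Theorem~\ref{main}(ii)(c) continuity alone is not enough, even for $d=3$, where Assumption~A would force the median to be interior. The singularity is of Pogorelov's type \cite{Po}, as in the examples of \cite{WL}.

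\begin{Proposition}\label{example}
Let $d\ge3$ and $0<a<d-2$. There are a bounded open convex set $\X$ and a probability density $p$, continuous on $\R^d$, smooth and positive on $\X$ and zero outside it, such that $p\le C\dist(\cdot,\partial\X)^a$ and $\Q$ maps the whole radius $I:=\{-te_d:0\le t<1\}$ to a single point of $\partial\X$.
\end{Proposition}

\begin{proof}
Fix $\alpha\in(1,2)$ with $\alpha(d+a)\le2(d-1)$, which is possible because $a<d-2$. Let $\varepsilon>0$ be small. Write $r=|y|$, let $\vartheta$ be the angle between $y$ and $e_d$, and put $\chi:=\cos(\vartheta/2)$ and $g(\vartheta):=\chi^\alpha$. Define $\psi(y):=R(r)g(\vartheta)$, where $R(1)=1$ and
$$\frac{rR'}R=k(r):=1+\varepsilon-\frac\varepsilon2r^\varepsilon(1-r)^\varepsilon .$$
The symbol $\asymp$ will denote two-sided bounds with constants depending on $d,\alpha,\varepsilon$. We have $R\asymp r^{1+\varepsilon}$ and $R/r\le1$. The function $j:=r^2R''/R=k(k-1)+rk'$ satisfies $j\ge\varepsilon/4$ and $j\asymp(1-r)^{\varepsilon-1}$. The function $\psi$ is $\mathcal C^1$ on $\B$ and smooth off $I$, and $\nabla\psi=0$ on $I$.

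\emph{The Hessian.} Direct computation gives $|g'|\le\chi^{\alpha-1}$ and
\begin{align*}
g''+kg&=\chi^{\alpha-2}\big[\tfrac{\alpha(\alpha-1)}4(1-\chi^2)+(k-\tfrac\alpha4)\chi^2\big],\\
g'\cot\vartheta+kg&=\chi^{\alpha-2}\big[\tfrac\alpha4(1-\chi^2)+(k-\tfrac\alpha4)\chi^2\big].
\end{align*}
For $1\le k\le2$, both brackets lie between positive constants that depend only on $\alpha$. Let $\omega$ and $\tau$ be the unit vectors in the directions of increasing $r$ and $\vartheta$. In the polar frame, $r^2R^{-1}D^2\psi$ consists of the block
$$\begin{pmatrix}jg&(k-1)g'\\(k-1)g'&g''+kg\end{pmatrix}$$
and of $d-2$ diagonal entries equal to $g'\cot\vartheta+kg$. Since $(k-1)^2\le\varepsilon^2$ and $j\ge\varepsilon/4$, for small $\varepsilon$ the block is positive definite, with determinant $\asymp j\chi^{2\alpha-2}$. Almost every segment avoids $I$, so $\psi$ is convex on $\B$. Its gradient is a diffeomorphism from $\B\setminus I$ onto an open set. Thus $\P:=\nabla\psi\sharp\U_d$ has $\Q=\nabla\psi$, and on that open set it has a smooth density with
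\begin{equation}\label{pex}
p(\nabla\psi(y))\asymp\frac{r^{1-d}}{\det D^2\psi(y)}\asymp r^{1-\varepsilon d}(1-r)^{1-\varepsilon}\chi^{2(d-1)-\alpha d}.
\end{equation}

\emph{The support.} We have
$$\nabla\psi=\frac Rr\,(\xi-s\omega),\qquad\xi:=(1+\varepsilon)g\,\omega+g'\tau,\qquad s:=\frac\varepsilon2r^\varepsilon(1-r)^\varepsilon g .$$
In a plane through the axis, with $\vartheta\in[-\pi,\pi]$, the curve $\xi(\vartheta)$ is closed and $\xi(\pm\pi)=0$. Its derivative is $\xi'=A(\tau+\varepsilon b\,\omega)$, where $A:=g''+(1+\varepsilon)g$ and $b:=g'/A$. By the formulas above, $A\ge c(\alpha)>0$, $b(\pm\pi)=0$, and $b$ is bounded in $\mathcal C^1[-\pi,\pi]$ uniformly in $\varepsilon$.

The tangent angle $\vartheta-\arctan(\varepsilon b)$ therefore increases from $-\pi$ to $\pi$, with derivative in $[\frac12,2]$. So $\xi$ bounds a convex domain that is symmetric about the axis. Its outer normal is within $O(\varepsilon)$ of $\omega$, and its radius of curvature is at least some $\rho_0(\alpha)>0$. Let $\X$ be the open convex body obtained by rotating this domain about the axis. Then $0\in\partial\X$.

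By Blaschke's rolling theorem, a disc of radius $\rho_0$ touches the curve from inside at each point. Hence, for small $\varepsilon$ and $y\in\B\setminus I$, the point $\xi-s\omega$ lies in $\X$ at distance at least $cs$ from $\partial\X$. This distance is concave on $\bar\X$ and $R/r\le1$, so $\nabla\psi(y)\in\X$ and
\begin{equation}\label{dex}
\dist(\nabla\psi(y),\partial\X)\ge c\,\frac Rr\,s\asymp r^{2\varepsilon}(1-r)^\varepsilon\chi^\alpha .
\end{equation}
As $y$ approaches $I$ or the unit sphere, $\nabla\psi(y)$ approaches $\partial\X$. The open set $\nabla\psi(\B\setminus I)$ is thus relatively closed in $\X$, and so equals $\X$.

Finally, compare \eqref{pex} with \eqref{dex}. We have $\alpha a\le2(d-1)-\alpha d$, and for small $\varepsilon$ also $2\varepsilon a\le1-\varepsilon d$ and $\varepsilon a\le1-\varepsilon$. Hence $p\le C\dist(\cdot,\partial\X)^a$. In particular $p$ is continuous on $\R^d$, while $\Q(I)=\{0\}\subset\partial\X$.
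\end{proof}

Under Assumption~A, Wang and Li \cite{WL} also prove that $2\dim N(m)<d-1$. We do not know whether this bound remains valid under Assumption~B alone.

\end{document}
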